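\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A logarithmic inequality and the elliptic measure]{A logarithmic inequality applied to the $A_\infty$ property of the elliptic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feneuil's theorem on operators in $\R^{d+1}_+$ or $\R^n\setminus\R^d$ whose last $n-d$ rows are close, in the sense of Carleson measures, to a model that may be rough in the transversal variable. The theorem asserts a Carleson measure estimate for solutions and the $A_\infty$ property of the elliptic measure. We obtain both from one inequality for the logarithm of a positive solution. The proof uses no maximal function, no stopping time, and no boundary estimate on Green functions or elliptic measures.
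\end{abstract}

\maketitle

\noindent{\bf Key words:} elliptic measure, $A_\infty$-absolute continuity, Carleson measures, logarithmic test function.

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Dahlberg \cite{Da} proved that the harmonic measure of a Lipschitz domain is $A_\infty$ with respect to the surface measure. For an operator $-\diver\A\nabla$ with bounded measurable coefficients this can fail, even in a half-space \cite{CFK,MM}. It holds when $\A$ is a Carleson perturbation of a good matrix \cite{FKP}, and when $\nabla\A$ satisfies a Carleson condition \cite{KP}.

David, Feneuil, and Mayboroda \cite{DFM1,DFM2} built an elliptic measure for degenerate operators on $\R^n\setminus\R^d$, $d<n-1$. Its $A_\infty$ property was obtained in \cite{DFM3,FMZ} under Carleson conditions on the last $n-d$ rows of the matrix, with a bottom right block close to a scalar matrix. Feneuil \cite{Fe1} then allowed that block to be modeled on a rough and non-scalar matrix. His idea was to replace the distance to the boundary by a Green function with pole at infinity.

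The proof in \cite{Fe1} has three stages. First, the Green function with pole at infinity is estimated by comparison with the elliptic measure, using the doubling and change of pole properties. Second, the square function of a solution is bounded by its non-tangential maximal function, which gives a Carleson measure estimate for bounded solutions. Third, this estimate is converted into $A_\infty$ by the theorem of Kenig, Kirchheim, Pipher, and Toro \cite{KKiPT}, extended to higher codimension in \cite{DFM3}. That theorem is substantial: following \cite{KKPT}, it builds nested covers of a set of small elliptic measure, and then a solution that oscillates at each level of the cover.

Other routes exist for parts of this class of operators. One can change variables and appeal to perturbation theory \cite{Fe2}, or combine Carleson estimates on the Green function with a characterization of $A_\infty$ weights \cite{BTZ}. These routes also rest on substantial theorems.

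Here we replace the second and third stages by a single integration by parts, performed on $\log u$ instead of $u^2$. We replace the first stage by a short argument based on the Lax--Milgram theorem. The only estimates that we borrow are the interior Harnack and Caccioppoli inequalities.

\subsection{Statement of the results}

Let $1\le d<n$ and $m:=n-d$. We set $U:=(0,\infty)$ if $m=1$ and $U:=\R^m\setminus\{0\}$ if $m\ge2$. The domain is $\Omega:=\R^d\times U$, its points are written $(x,t)$, and
\[ w(t):=|t|^{1-m},\qquad d\mu:=w(t)\,dx\,dt. \]
We consider $L=-\diver(w\A\nabla)$, where the real measurable matrix $\A$ satisfies
\begin{equation}\label{ell}
\A\xi\cdot\xi\ge C_L^{-1}|\xi|^2 \quad\text{and}\quad |\A\xi|\le C_L|\xi| \qquad\text{for }\xi\in\R^n.
\end{equation}
A solution is a function $u\in W^{1,2}_{loc}(\Omega)$ such that $\int_\Omega\A\nabla u\cdot\nabla\varphi\,d\mu=0$ for all $\varphi\in W^{1,2}(\Omega)$ with compact support in $\Omega$. Since $L$ is locally uniformly elliptic, solutions are continuous, and the interior Caccioppoli and Harnack inequalities hold \cite[Chapter 8]{GT}.

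About the elliptic measure $\omega^X$ we use only what comes with its construction \cite{DFM1,DFM2}. It is a Borel probability measure on $\R^d$. For $f\in C_0^\infty(\R^d)$, the function $u_f(X):=\int f\,d\omega^X$ is a solution, is continuous on $\overline\Omega$, and equals $f$ on $\R^d$. For a Borel set $H$, the function $u_H(X):=\omega^X(H)$ is a solution.

We write $f\in CM_2(K)$ if $\|f\|_\infty\le K$ and
\begin{equation}\label{CM}
\sup_{x\in\R^d,\,r>0}\ \fint_{B(x,r)}\int_{|t|<r}|f(y,t)|^2\,\frac{dt\,dy}{|t|^m}\le K.
\end{equation}
We write $f\in\wt{CM}_2(K)$ if \eqref{CM} holds with $f$ replaced by
\[ f^*(y,t):=\sup_{|Z-(y,t)|<|t|/4}|f(Z)|. \]
For an $m\times d$ matrix function $P$, the vectors $\diver_tP\in\R^d$ and $\diver_xP^T\in\R^m$ have entries $\sum_i\partial_{t_i}P_{ij}$ and $\sum_j\partial_{x_j}P_{ij}$, taken in the sense of distributions. The model for the bottom right block is an $m\times m$ matrix function $\T_4$ with one of the following properties:
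\begin{gather}
\T_4\text{ does not depend on }x; \tag{H1}\label{H1}\\
\T_4^T\nabla|t|=h(|t|)\nabla|t|\ \text{ for some }h:(0,\infty)\to\R. \tag{H2}\label{H2}
\end{gather}

The main theorem of \cite{Fe1} reads as follows. We use the numbering of the arXiv version.

\begin{theorem}[{\cite[Theorem 1.21]{Fe1}}]\label{Th1}
Let $\A$ satisfy \eqref{ell} and have the block form
\[ \A=\begin{pmatrix}\A_1&\A_2\\ \B_3+\cC_3& b\T_4+\cC_4\end{pmatrix}, \]
where $\A_1$ is $d\times d$ and $b$ is scalar. Suppose that
\begin{enumerate}[\rm (a)]
\item $\T_4$ satisfies \eqref{H1} or \eqref{H2},
\item $K^{-1}\le b\le K$,
\item $|\cC_3|+|\cC_4|\in\wt{CM}_2(K)$,
\item $|t||\nabla b|+|t||\diver_x\B_3^T|+|t|^m|\diver_t(w\B_3)|\in CM_2(K)$.
\end{enumerate}
Then there is $C=C(n,d,C_L,K)$ such that the following holds for every ball $B=B(x_0,r)\subset\R^d$ and every $X_0=(x_0,t_0)\in\Omega$ with $|t_0|=r$. For all Borel sets $H\subset\R^d$,
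\begin{equation}\label{CME}
\fint_B\int_{|t|<r}|t|^2|\nabla u_H|^2\,\frac{dt\,dx}{|t|^m}\le C,
\end{equation}
and for all Borel sets $E\subset B$,
\begin{equation}\label{Ainf}
\frac{|E|}{|B|}\le\frac{C}{\log\big(1+1/\omega^{X_0}(E)\big)}.
\end{equation}
In particular the elliptic measure is $A_\infty$: given $\epsilon>0$, there is $\delta>0$, depending only on $\epsilon$ and $C$, such that $\omega^{X_0}(E)<\delta\,\omega^{X_0}(B)$ implies $|E|<\epsilon|B|$.
\end{theorem}

The last sentence follows from \eqref{Ainf} because $\omega^{X_0}(B)\le1$. A few more lines give the following variant.

\begin{theorem}[{\cite[Theorem 1.23]{Fe1}}]\label{Th2}
Suppose in addition that $m\ge3$ and $\T_4^T\nabla|t|=\nabla|t|$. Then Theorem \ref{Th1} remains true when the bottom left block is $\B_3+\wt\B_3+\cC_3$, provided that
\begin{enumerate}[\rm (a)]\setcounter{enumi}{4}
\item $|\wt\B_3|\le K$ and $|t||\diver_x\wt\B_3^T|+|t||\diver_t\wt\B_3|\in CM_2(K)$.
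\end{enumerate}
\end{theorem}

The boundedness of $\wt\B_3$ is left implicit in the statement in \cite{Fe1}, but it is used in the proof there. Both theorems come from one inequality.

\begin{proposition}\label{Plog}
Let $L$, $B$, and $X_0$ be as in Theorem \ref{Th1} or Theorem \ref{Th2}. If $u\ge1$ is a solution and $v:=\log u$, then
\begin{equation}\label{log}
\fint_B\int_{|t|<r}|t|^2|\nabla v|^2\,\frac{dt\,dx}{|t|^m}
+\fint_B\liminf_{t\to0}v(x,t)\,dx\le C\big(1+v(X_0)\big).
\end{equation}
\end{proposition}

\noindent{\em Remarks.}
\begin{enumerate}[(i)]
\item The first term of \eqref{log} gives \eqref{CME} and the second gives \eqref{Ainf}. So we never need to know that the Carleson measure estimate implies $A_\infty$.

\item When one integrates by parts on $u^2$, the errors contain $u\nabla u$, and the factor $u$ calls for a maximal function unless $u$ is uniformly bounded. With $v=\log u$ the errors contain only $\nabla v$. This lets us use the very large boundary data needed for \eqref{Ainf}. We do not reprove the bound of the square function by the maximal function, which is an intermediate result of \cite{Fe1}.

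\item Several ingredients are borrowed. The use of an $x$-independent adjoint solution in place of $|t|$, and the cancellation behind Theorem \ref{Th2}, are from \cite{Fe1}. Dividing by $b$ and exchanging an $x$-derivative with a $t$-derivative go back to \cite{KP}. Testing the equation with $1/u$ is Moser's device \cite{Mo}, and the estimates in Lemma \ref{Lg} follow the classical ones for Green functions \cite{GW}.

\item The rate in \eqref{Ainf} is implicit in \cite{KKiPT}. The bound on the second term of \eqref{log} can be seen as a dual version of the reverse Jensen inequality for $A_\infty$ weights \cite{Hr}. What we believe to be new is the direct proof of \eqref{log}, and its use as a route to $A_\infty$.
\end{enumerate}

Section \ref{Sg} constructs the substitute for $|t|$. Section \ref{Sproof} proves the proposition and the theorems. We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The positive constants $c$ and $C$ depend only on $n$, $d$, $C_L$, and $K$.

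\section{An $x$-independent substitute for $|t|$}\label{Sg}

We begin with two observations on the coefficients. First, for any function $f$,
\begin{equation}\label{star}
|f(x,t)|\le f^*(Y)\qquad\text{whenever }|Y-(x,t)|<|t|/5.
\end{equation}
Averaging in $Y$ and using (c), we get $|\cC_3|+|\cC_4|\lesssim1$. Hence $|\B_3|+|\T_4|\lesssim1$ as well.

Second, with $\kappa:=(2KC_L)^{-1}$, we may assume that
\begin{equation}\label{Tell}
\T_4\xi\cdot\xi\ge\kappa|\xi|^2\ \text{ for all }\xi\in\R^m\text{ in case \eqref{H1}},
\qquad h\ge\kappa\ \text{ in case \eqref{H2}}.
\end{equation}
Indeed, if \eqref{Tell} fails at some $t$, then \eqref{ell} forces $|\cC_4(\cdot,t)|\ge(2C_L)^{-1}$. For those $t$, replace $\T_4$ by $I$ and $\cC_4$ by $\cC_4+b(\T_4-I)$. This preserves $\A$ and (a), and multiplies $|\cC_4|$ by at most a constant.

In polar coordinates $t=\rho\theta$ we have $w\,dt=d\rho\,d\theta$. Here $\theta$ runs over the unit sphere $S$ of $U$, which is a single point when $m=1$.

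\begin{lemma}\label{Lg}
There are $g\in W^{1,2}_{loc}(U)$ and $1\le\Lambda\lesssim1$ such that
\begin{gather}
\Lambda^{-1}|t|\le g(t)\le|t|,\qquad \T_4\nabla g\cdot\nabla g\gtrsim|\nabla g|^2, \label{g1}\\
\fint_{s<|t|<2s}|\nabla g|^2\,dt\lesssim1\qquad\text{for all }s>0, \label{g2}
\end{gather}
and, for all $\varphi\in W^{1,2}(\Omega)$ with compact support in $\Omega$,
\begin{equation}\label{g3}
\int_\Omega\T_4\nabla_t\varphi\cdot\nabla g\,d\mu=0.
\end{equation}
In the setting of Theorem \ref{Th2} we can take $g=|t|$.
\end{lemma}

\begin{proof}
In \eqref{g1} it is enough to obtain $g\approx|t|$, since we can multiply $g$ by a constant.

\medskip
\noindent{\bf Case 1: \eqref{H2} holds.} This includes the case $m=1$. Take
\[ g(t):=\int_0^{|t|}\frac{ds}{h(s)}. \]
Then $w\T_4^T\nabla g=t/|t|^m$ is divergence free in $U$, which gives \eqref{g3}. The other properties follow from $h\approx1$.

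\medskip
\noindent{\bf Case 2: \eqref{H1} holds and $m\ge2$.} Let $\cH$ be the space of those $\varphi\in W^{1,2}_{loc}(U)$ that tend to $0$ at the origin along almost every ray and satisfy $\|\varphi\|^2:=\int_U|\nabla\varphi|^2w\,dt<\infty$. The Cauchy--Schwarz inequality on each ray gives
\begin{equation}\label{ray}
\int_S|\varphi(s\theta)|^2\,d\theta\le s\|\varphi\|^2\qquad\text{for }s>0,
\end{equation}
and $\cH$ is a Hilbert space. For $R>0$, the Lax--Milgram theorem provides $g_R\in\cH$ such that
\begin{equation}\label{LM}
\int_U\T_4\nabla\varphi\cdot\nabla g_R\,w\,dt=\int_S\varphi(R\theta)\,d\theta\qquad\text{for }\varphi\in\cH.
\end{equation}
The choice $\varphi=\min(g_R,0)$ shows that $g_R\ge0$. Moreover $\diver(w\T_4^T\nabla g_R)=0$ in $\{0<|t|<R\}$.

Fix $s<R/4$ and let $\lambda:=\min_{|t|=s}g_R$. Annuli are connected, so the Harnack inequality gives $g_R\approx\lambda$ on $\{s/2\le|t|\le3s\}$. The Caccioppoli inequality then gives
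\begin{equation}\label{Cac}
\int_{s<|t|<2s}|\nabla g_R|^2w\,dt\lesssim\lambda^2/s.
\end{equation}
We claim that $\lambda\approx s$. Take first $\varphi=\min(g_R,\lambda)$, which equals $\lambda$ on $\{|t|=s\}$. By \eqref{ray}, \eqref{Tell}, and \eqref{LM},
\[ \lambda^2/s\lesssim\|\varphi\|^2\lesssim\int_U\T_4\nabla\varphi\cdot\nabla g_R\,w\,dt\lesssim\lambda. \]
Take next $\varphi=\min\big(1,(|t|/s-1)_+\big)$. Its gradient is supported in $\{s\le|t|\le2s\}$, and $\|\varphi\|^2\approx1/s$. By \eqref{LM} and \eqref{Cac},
\[ 1\lesssim\|\varphi\|\,(\lambda^2/s)^{1/2}\lesssim\lambda/s. \]
The claim follows.

Thus $g_R\approx|t|$ for $|t|<R/4$, and $g_R$ satisfies \eqref{g2} for $s<R/4$. Let $g$ be a weak limit of $g_R$ in $W^{1,2}_{loc}(U)$ along a sequence $R\to\infty$. It satisfies the same bounds and solves $\diver(w\T_4^T\nabla g)=0$ in $U$. Testing this equation with $\varphi(x,\cdot)$ and integrating in $x$ gives \eqref{g3}.
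\end{proof}

\section{Proof of Theorems \ref{Th1} and \ref{Th2}}\label{Sproof}

We first deduce the theorems from Proposition \ref{Plog}.

\begin{proof}[Proof of the theorems]
Take $u=1+u_H$. Then $0\le v\le\log2$ and $|\nabla u_H|\le2|\nabla v|$, so \eqref{log} gives \eqref{CME}.

Now let $E\subset B$ be compact and let $N>0$. Choose $f_k\in C_0^\infty(\R^d)$ with $\mathbf 1_E\le f_k\le1$ and $f_k\to\mathbf 1_E$ pointwise. We apply \eqref{log} to $u=1+Nu_{f_k}$, whose boundary values equal $1+N$ on $E$, and let $k\to\infty$. This gives
\[ \frac{|E|}{|B|}\log(1+N)\le C\Big(1+\log\big(1+N\omega^{X_0}(E)\big)\Big). \]
By inner regularity of the Lebesgue measure, the same bound holds for every Borel set $E\subset B$. The choice $N=1/\omega^{X_0}(E)$ gives \eqref{Ainf}. If $\omega^{X_0}(E)=0$, we let $N\to\infty$ and find $|E|=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plog}]
The hypotheses and \eqref{log} are invariant under dilations and under translations in $x$, so we assume that $B=B(0,1)$. Steps 1--4 treat the setting of Theorem \ref{Th1}, and Step 5 adds $\wt\B_3$.

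\medskip
\noindent{\bf Step 1: The test function.} Fix $\eta\in C_0^\infty(2B)$ with $0\le\eta\le1$ and $\eta=1$ on $B$. Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty)$. For $0<\epsilon<1/2$, set
\[ \phi(s):=(1-\epsilon/s)_+\,\chi(s),\qquad\Phi(s):=s\,\phi(s)^2. \]
The function $\Phi$ is supported in $[\epsilon,2]$, and $\Phi'$ is Lipschitz and piecewise smooth. Since $|s\phi'(s)|\lesssim1$, we have $|\Phi'|\lesssim\phi$. Moreover
\begin{equation}\label{Phi}
\Phi''(s)=2\epsilon^2/s^3\ \text{ on }(\epsilon,1),\qquad|\Phi''|\lesssim1\ \text{ on }[1,2].
\end{equation}
With $g$ from Lemma \ref{Lg}, define
\[ \gamma(t):=\Phi(g(t)),\qquad\psi(x,t):=\frac{\eta(x)^2}{b(x,t)},\qquad
J:=\int_\Omega\eta^2\gamma\,|\nabla v|^2\,d\mu. \]
The product $\eta\gamma$ is supported in a compact subset of
\[ Q:=2B\times\{t\in U:\ |t|\le2\Lambda\}, \]
so $J$ is finite. We also have
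\begin{equation}\label{ptw}
\gamma\le|t|\,\phi(g),\qquad|\nabla\gamma|\lesssim\phi(g)|\nabla g|,\qquad
\psi\lesssim\eta,\qquad|\nabla\psi|\lesssim\eta\,(1+|\nabla b|).
\end{equation}

The functions $\psi$, $\gamma$, and $1/u$ are bounded and lie in $W^{1,2}_{loc}(\Omega)$. So we may test $Lu=0$ with $\psi\gamma/u$, and we obtain
\[ \int_\Omega\psi\gamma\,\A\nabla v\cdot\nabla v\,d\mu=\int_\Omega\A\nabla v\cdot\nabla(\psi\gamma)\,d\mu. \]
Since $\gamma$ depends only on $t$, its gradient meets only the last $m$ rows of $\A$. By \eqref{ell} and (b), we deduce that
\begin{equation}\label{main}
cJ\le I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&:=\int_\Omega\Big[\gamma\,\A\nabla v\cdot\nabla\psi+\psi\,(\cC_3\nabla_xv+\cC_4\nabla_tv)\cdot\nabla_t\gamma\Big]\,d\mu,\\
I_2&:=\int_\Omega\psi\,\B_3\nabla_xv\cdot\nabla_t\gamma\,d\mu,\\
I_3&:=\int_\Omega\eta^2\,\T_4\nabla_tv\cdot\nabla_t\gamma\,d\mu.
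\end{align*}

\medskip
\noindent{\bf Step 2: The error terms $I_1$ and $I_2$.} Let $P$ be a bounded $m\times d$ matrix function with compact support in $\Omega$, such that $\diver_tP$ and $\diver_xP^T$ are in $L^2$. Then
\begin{equation}\label{swap}
\int_\Omega\diver_tP\cdot\nabla_xv\,dx\,dt=\int_\Omega\diver_xP^T\cdot\nabla_tv\,dx\,dt.
\end{equation}
Indeed, for smooth $v$ both sides equal $-\sum_{i,j}\int P_{ij}\,\partial_{t_i}\partial_{x_j}v$, and the general case follows by mollifying $v$. We take $P=\gamma\psi w\B_3$. Because $\nabla_x\gamma=0$, the product rule gives
\[ I_2=\int_\Omega\gamma\Big[\diver_x(\psi w\B_3^T)\cdot\nabla_tv-\diver_t(\psi w\B_3)\cdot\nabla_xv\Big]\,dx\,dt. \]
Set $\alpha:=|\cC_3|+|\cC_4|$ and
\[ F:=|t|+|t||\nabla b|+|t||\diver_x\B_3^T|+|t|^m|\diver_t(w\B_3)|+\alpha|\nabla g|. \]
We use \eqref{ptw}, then the Cauchy--Schwarz inequality and $|t|\phi(g)^2\le\Lambda\gamma$, to get
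\begin{equation}\label{CS}
|I_1|+|I_2|\lesssim\int_Q\eta\,\phi(g)\,|\nabla v|\,F\,d\mu
\lesssim J^{1/2}\Big(\int_QF^2\,\frac{dx\,dt}{|t|^m}\Big)^{1/2}.
\end{equation}
The last integral is at most $C$. For the first term of $F$ this is clear, and for the next three it is (d). For the last one, \eqref{star} gives
\[ \alpha(x,t)^2\le\fint_{|\tau-t|<|t|/5}\alpha^*(x,\tau)^2\,d\tau. \]
So Fubini's theorem, \eqref{g2}, and (c) yield
\[ \int_Q\alpha^2|\nabla g|^2\frac{dx\,dt}{|t|^m}
\lesssim\int_{2B}\int_{|\tau|<3\Lambda}\alpha^*(x,\tau)^2
\Big(\fint_{|t-\tau|<|\tau|/4}|\nabla g|^2dt\Big)\frac{d\tau\,dx}{|\tau|^m}\lesssim1. \]
We conclude that
\begin{equation}\label{err}
|I_1|+|I_2|\lesssim J^{1/2}.
\end{equation}

\medskip
\noindent{\bf Step 3: The main term $I_3$.} We have $\nabla_t\gamma=\Phi'(g)\nabla g$. Applying \eqref{g3} to $\varphi=\eta^2v\,\Phi'(g)$, we find
\begin{equation}\label{I3}
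I_3=-\int_\Omega\eta^2\,v\,\Phi''(g)\,\T_4\nabla g\cdot\nabla g\,d\mu.
\end{equation}

Consider first the region where $1\le g\le2$. There $1\le|t|\le2\Lambda$, so the Harnack inequality gives $0\le v\le v(X_0)+C$ for $x\in2B$. By \eqref{Phi} and \eqref{g2}, this region contributes at most $C(1+v(X_0))$ to $I_3$.

Where $g<1$, the integrand in \eqref{I3} is nonnegative, because $v\ge0$ and $\Phi''\ge0$. We keep only the part where $x\in B$ and $\epsilon<g<2\epsilon$. There $\Phi''(g)\ge1/(4\epsilon)$ and
\[ v(x,t)\ge v_\epsilon(x):=\inf_{0<|\tau|<2\Lambda\epsilon}v(x,\tau). \]
On almost every ray, $g$ passes from $\epsilon$ to $2\epsilon$ within an interval of length at most $2\Lambda\epsilon$. On such a ray,
\[ \epsilon^2\le\Big(\int_{\{\epsilon<g<2\epsilon\}}|\nabla g|\,d\rho\Big)^2
\le2\Lambda\epsilon\int_{\{\epsilon<g<2\epsilon\}}|\nabla g|^2\,d\rho. \]
Integrating in $\theta$ gives $\int_{\{\epsilon<g<2\epsilon\}}|\nabla g|^2w\,dt\gtrsim\epsilon$. With \eqref{g1}, we arrive at
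\begin{equation}\label{I3b}
I_3\le C\big(1+v(X_0)\big)-c\int_Bv_\epsilon\,dx.
\end{equation}

\medskip
\noindent{\bf Step 4: Conclusion.} By \eqref{main}, \eqref{err}, and \eqref{I3b},
\[ J+\int_Bv_\epsilon\,dx\lesssim J^{1/2}+1+v(X_0). \]
Since $J$ is finite, we can absorb $J^{1/2}$. As $\epsilon$ decreases to $0$, the function $v_\epsilon(x)$ increases to $\liminf_{t\to0}v(x,t)$, and on $\{|t|<1\}$ the function $\gamma$ increases to $g\ge|t|/\Lambda$. Monotone convergence gives \eqref{log}. This completes the proof of Theorem \ref{Th1}.

\medskip
\noindent{\bf Step 5: The additional term in Theorem \ref{Th2}.} Now $g=|t|$, and the right-hand side of \eqref{main} also contains
\[ \wt I:=\int_\Omega\psi\,\wt\B_3\nabla_xv\cdot\nabla_t\gamma\,d\mu. \]
With $\phi$ and $\phi'$ evaluated at $|t|$, we have $\gamma=|t|\phi^2$ and $w\gamma=|t|^{2-m}\phi^2$. Hence
\[ (2-m)\,w\nabla_t\gamma=\nabla_t(w\gamma)-2(m-1)\,w\,|t|\,\phi\,\phi'\,\nabla|t|. \]
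Moreover, \eqref{swap} with $P=w\gamma\psi\wt\B_3$ gives
\[ \int_\Omega\psi\,\wt\B_3\nabla_xv\cdot\nabla_t(w\gamma)\,dx\,dt
=\int_\Omega\gamma\Big[\diver_x(\psi\wt\B_3^T)\cdot\nabla_tv-\diver_t(\psi\wt\B_3)\cdot\nabla_xv\Big]\,d\mu. \]
Since $m\neq2$, it follows that $|\wt I|$ obeys the bound \eqref{CS} with $F$ replaced by
\[ \wt F:=|t|\big(1+|\nabla b|+|\diver_x\wt\B_3^T|+|\diver_t\wt\B_3|+|\phi'|\big). \]
Now $\int_0^\infty s\,\phi'(s)^2\,ds\lesssim1+\int_\epsilon^\infty\epsilon^2s^{-3}\,ds\lesssim1$. Together with (d) and (e), this shows that $\int_Q\wt F^2|t|^{-m}\,dx\,dt\lesssim1$. So $|\wt I|\lesssim J^{1/2}$, and Step 4 applies unchanged.
\end{proof}

\begin{remark}
The remaining theorem of \cite{Fe1}, Theorem 1.18, concerns the unperturbed model and was not needed above. It assumes that the last rows of $\A$ are $(\T_3,\T_4)$, where either both blocks are $x$-independent, or \eqref{H2} holds and $\T_3^T\nabla|t|$ is $x$-independent. It concludes that $\omega^{X_0}(E)\approx|E|/|B|$ for Borel sets $E\subset B$. For completeness we derive it from Lemma \ref{Lg}. As in \cite{Fe1}, this uses the standard boundary estimates of \cite[Chapter 11]{DFM1} and \cite{DFM2}.

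In both cases $\T_3^T\nabla g$ is $x$-independent, so \eqref{g3} says that $L^*g=0$. Let $r=1$ and $x\in B$, and let $G$ be the Green function of $L^*$ with pole at $X_0$. The comparison principle states that two positive solutions with zero trace in a ball centered on $\R^d$ have a ratio comparable to a constant in the ball of half the radius. Hence $G(x,t)\approx a\,g(t)\approx a|t|$ for $|t|\le1/8$, with some $a=a(x)>0$. The estimate $\omega^{X_0}(B(x,|t|))\approx|t|^{d-1}G(x,t)$, valid in this range, gives $\omega^{X_0}(B(x,s))\approx as^d$ for $s\le1/8$. The non-degeneracy estimate $\omega^{X_0}(B(x,1/8))\approx1$ shows that $a\approx1$, and differentiation of measures concludes.
\end{remark}

\end{document}
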